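\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ring}{\mathring}
\newcommand{\cD}{\mathcal{D}}

\title[Tightness and efficiency by substitution of discs]{Tightness and
efficiency of handlebody automorphisms by substitution of discs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
An irreducible automorphism of a handlebody has many pairs of invariant
measured laminations, each with its own growth rate. Carvalho proved that
a tight pair has the least possible growth rate. We give a short proof, in
which the incidence matrix of a competing representative acts on the
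measures of systems of discs.

The same substitution of discs, together with an innermost circle
argument, gives a short proof of the converse in every genus. That result
is also due to Carvalho.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{History and background}

A pseudo-Anosov class of surface automorphisms has a preferred
representative, and hence a preferred growth rate \cite{FLP}. For
irreducible automorphisms of free groups, Bestvina and Handel \cite{BH}
found good representatives by minimizing the growth rate. The theory for
handlebodies was begun by Oertel \cite{O}, who divided their automorphisms
into periodic, reducible and irreducible ones. Only the last type concerns
us.

\begin{definition}
An automorphism of a handlebody $H$ is \emph{irreducible} if it is
pseudo-Anosov on $\partial H$ and it preserves, up to isotopy, no
nontrivial compression body in $H$ with exterior boundary $\partial H$ and
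nonempty interior boundary.
\end{definition}

We recall Oertel's construction in the form given in
\cite[Section 1.1]{C1} and \cite[Section 1.2]{C2}, and we call its output a
\emph{model} of the isotopy class. A model has a representative $f$, a
handlebody $H_0\subset\ring H$ which is \emph{concentric} (that is,
$H-\ring H_0$ is a collar of $\partial H$), and a decomposition of $H_0$
into $0$--handles and $1$--handles $e_1,\dots,e_k$. In a $1$--handle
$D^2\times I$, the sets $D^2\times\{t\}$ are the \emph{dual discs} and the
sets $\{z\}\times I$ are the \emph{fibres}. Each $H_n=f^n(H_0)$ carries
the image decomposition, and the following hold.
\begin{itemize}
\item $H_n\subset\ring H_{n+1}$ and $\bigcup_nH_n=\ring H$.
\item Dual discs of $H_1$ meet $H_0$ in dual discs, fibres of $H_0$ meet
the $1$--handles of $H_1$ in fibres, and the $0$--handles of $H_0$ lie in
those of $H_1$.
\item The \emph{incidence matrix} $M$ is irreducible. Its $ij$ entry is the
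number of discs in which a dual disc of $f(e_i)$ meets $e_j$.
\end{itemize}
The \emph{growth rate} $\lambda>1$ of the model is the Perron--Frobenius
eigenvalue of $M$. We fix a positive vector $v$ with $Mv=\lambda v$.

A model comes with two transverse $f$--invariant laminations. The first,
$\Lambda$, has open discs as leaves. It meets $H_0$ in essential dual
discs, with at least one in every $1$--handle. The second,
$\Omega=\bigcap_nH_n$, is one-dimensional with finitely many singular
points. It has a transverse measure $\nu$ which gives the value
$\lambda^nv_j$ to each dual disc of $f^n(e_j)$. In particular
\[
\nu(f(S))=\lambda\,\nu(S)
\]
for every surface $S$ transverse to $\Omega$.

Different models of one class can have different growth rates. We say that
$\lambda$ is \emph{minimal} if no model has a smaller one. Carvalho
\cite{C1} introduced the following condition to detect this.

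\begin{definition}
Let $\Delta\subset H$ be an embedded disc transverse to $\Omega$ whose
boundary lies in a leaf of $\Lambda$, and let $\Delta'$ be the disc that
$\partial\Delta$ bounds in that leaf. If $\nu(\Delta)<\nu(\Delta')$, then
$\Delta$ is a \emph{tightening disc}. If there is none, $\Lambda$ is
\emph{tight}.
\end{definition}

For Theorem B below, and only there, we need the input from which Oertel's
construction starts.

\begin{theorem}[Oertel \cite{O}]\label{T:oertel}
Let $g$ be an irreducible automorphism and $H_0$ a concentric handlebody
contained in the interior of $g(H_0)$. Let $D_1,\dots,D_l$ be disjoint,
essential, pairwise nonparallel discs in $H_0$. Suppose that
$g(D_i)\cap H_0$ consists of $a_{ij}$ discs parallel to $D_j$, for
$1\le j\le l$, and that $A=(a_{ij})$ is irreducible. Then the class of $g$
has a model with incidence matrix $A$.
\end{theorem}

\begin{remark}
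Irreducibility of $g$ ensures that these discs cut $H_0$ into balls.
Indeed, let $Q$ be the compression body that they determine. Then $g$ maps
the kernel of $\pi_1(\partial H)\to\pi_1(Q)$ into itself, and so onto
itself, because $\pi_1(Q)$ is Hopfian. Hence $Q$ is invariant up to
isotopy and must be $H$.
\end{remark}

\subsection{Summary of results}

Our main purpose is a simpler proof of \cite[Theorem 3.6]{C1}.

\begin{thmA}[Carvalho]
If $\Lambda$ is tight then $\lambda$ is minimal.
\end{thmA}

The idea that a slower competitor must eventually produce a disc of small
measure is Carvalho's. His proof \cite[Proposition 3.20]{C1} moves $H_0$
into a fibred neighbourhood of a competing graph and transfers the weights
to that graph. It then builds two nested sequences of mutually compatible
weighted handle decompositions, estimates intersections with them, and
isotopes back.

We do not put the two models in compatible position, transfer weights, or
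iterate the competitor's handle decomposition. Instead we keep the boundary
curves of the competitor's discs fixed and vary the discs that span them.
One substitution shows that the set of resulting vectors of measures is
invariant under $\lambda^{-1}A$, where $A$ is the competitor's matrix
(Lemma \ref{L:step}). Tightness keeps this set away from $0$, and the
theorem follows. The whole proof is in Sections \ref{SS:regular} and
\ref{SS:A}.

The rest of the paper is not needed for Theorem A. It uses the same
substitution to prove the converse, which was established for genus two in
\cite[Corollary 3.8]{C1} and in general in \cite{C2}.

\begin{thmB}[Carvalho]
If $\lambda$ is minimal then $\Lambda$ is tight.
\end{thmB}

As in \cite{C2}, we enlarge a system of discs by the traces of their images
until it stabilizes. What differs is that every disc is chosen to minimize
a \emph{cost}, namely its measure plus a small term that $f$ does not
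expand. This replaces the strong tightening discs of \cite{C1}, and the
incidence moves, push-aways and comparison of matrices of \cite{C2}. That
minimizing discs can be kept disjoint is a classical idea \cite{MY,JR}.
The elementary version we need, Lemma \ref{L:exchange}, is close to the
first part of the proof of \cite[Proposition 3.12]{C1}.

Surfaces are compact and embedded, and corners are rounded as needed. A
surface transverse to $\Omega$ misses its singular points and has boundary
disjoint from $\Omega$. We write \emph{proper} for properly embedded.
Inequalities between vectors are entrywise, and $\rho(A)$ is the spectral
radius of $A$.

\section{Tightness}

Fix a model, with the notation above.

\subsection{Regular discs and substitution}\label{SS:regular}

Identify $H-\ring H_0$ with $\partial H_0\times I$. A proper disc
$D\subset H_0$ extends to the proper disc
$\bar D=D\cup(\partial D\times I)$ of $H$. Compressing a slightly longer
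collar gives a diffeomorphism
\[
r\colon H\to H_0,\qquad r(z,1)=z\quad\text{for }z\in\partial H_0 .
\]
We may take $r$ to be the identity on any given compact subset of
$\ring H_0$. We always take it to be the identity near $H_{-1}$, so it
preserves $\nu$.

For $n\ge1$, a surface is \emph{$n$--regular} if it meets $H_{-n}$
transversely in finitely many dual discs, and misses the $0$--handles of
$H_{-n}$, and its boundary misses $H_{-n}$. It is then also
$(n+1)$--regular. A surface is \emph{regular} if it is $n$--regular for
some $n$. Regular surfaces are transverse to $\Omega$, and $f^{\pm1}$
preserves regularity. A nearby parallel copy of a regular surface is
regular and has the same measure.

We shall use the following form of general position. Let $N\subset\ring H$
be a handlebody with a handle decomposition, and let $\Gamma$ be a
corresponding spine. Expanding a thin neighbourhood of $\Gamma$ to $N$
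shows that:
\begin{quote}
$(\ast)$\quad A proper surface in $H$ which meets $\Gamma$ transversely,
with $x_j$ points on the $j$th edge, is isotopic rel boundary to one that
meets $N$ in dual discs, with $x_j$ in the $j$th $1$--handle.
\end{quote}

Now take \emph{any} handle decomposition of $H_0$, with one dual disc
$F_j$ chosen in each $1$--handle, $1\le j\le l$.

\begin{definition}
A \emph{filling} of $F_1,\dots,F_l$ is a system of disjoint regular proper
discs $D_1,\dots,D_l\subset H_0$ with $\partial D_j=\partial F_j$. Its
\emph{vector} is $(\nu(D_1),\dots,\nu(D_l))$.
\end{definition}

Fillings exist: apply $(\ast)$ to $\bigcup\bar F_j$ with $N=H_{-1}$, and
then apply $r$.

Let $B$ be a union of disjoint proper discs in $H$ that meets $H_0$ in dual
discs of this decomposition. We \emph{substitute} a filling into $B$ as
follows. Slide the discs of $B\cap H_0$ along their handles until they are
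close to the $F_j$, and replace them by disjoint parallel copies of the
$D_j$. The result is a union of disjoint regular discs with the same
boundary as $B$. Since $\Omega\subset H_0$, a component that had $x_j$
discs in the $j$th handle now has measure
\begin{equation}\label{E:sub}
\sum_jx_j\,\nu(D_j).
\end{equation}

\subsection{Tightness implies minimality}\label{SS:A}

\begin{lemma}\label{L:step}
Consider a second model of the same class with the same handlebody $H_0$.
Let $g$ be its automorphism, $F_1,\dots,F_l$ its chosen dual discs and $A$
its incidence matrix. If $u$ is the vector of a filling of
$F_1,\dots,F_l$, then so is $\lambda^{-1}Au$.
\end{lemma}

\begin{proof}
The discs $g(\bar F_i)$ are disjoint, and $g(\bar F_i)$ meets $H_0$ in dual
discs of the second model, with $a_{ij}$ in the $j$th handle. Substitute
the filling into them and apply $f^{-1}$. By \eqref{E:sub} we obtain
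disjoint regular proper discs in $H$, the $i$th having measure
$\lambda^{-1}(Au)_i$ and boundary $f^{-1}g(\partial\bar F_i)$. As
$f^{-1}g$ is isotopic to the identity, an isotopy supported near
$\partial H$ carries these boundaries to the curves $\partial\bar F_i$.
Now apply $r$.
\end{proof}

\begin{thmA}
If $\Lambda$ is tight then $\lambda$ is minimal.
\end{thmA}

\begin{proof}
Suppose that a second model has growth rate $\rho(A)<\lambda$. By
uniqueness of collars we may conjugate it, by a diffeomorphism isotopic to
the identity, so that its concentric handlebody is $H_0$. Since
$(\lambda^{-1}A)^t\to0$, Lemma \ref{L:step} gives fillings of
$F_1,\dots,F_l$ with arbitrarily small vectors.

Let $E$ be a leaf of $\Lambda\cap H_0$, so that $\nu(E)>0$. By $(\ast)$,
isotope $\bar E$ rel boundary to meet $H_0$ in dual discs of the second
model, say $x_j$ in the $j$th handle. Substitute a filling whose vector $u$
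satisfies $\sum x_ju_j<\nu(E)$, and apply $r$. The result is a regular disc
with boundary $\partial E$ and measure less than $\nu(E)$. This is a
tightening disc.
\end{proof}

\subsection{Cheapest discs}

We now prepare for the converse. Choose a leaf $E_j\subset e_j$ of
$\Lambda\cap H_0$ for each $j$, and put
\[
\kappa=\partial E_1,\qquad
K=\bigcup_{t\ge1}f^{-t}(\kappa)\subset\Lambda\cap H_{-1}.
\]
Thus $f(K)=K\cup\kappa$. The curves $f^{-t}(\kappa)$ with $t\ge n$ lie in
countably many dual discs of $H_{-n}$, so an $n$--regular surface can be
moved off them by an arbitrarily small slide. We do this without comment.
In particular, parallel copies of a regular surface that misses $K$ are
taken to miss $K$.

Suppose given $n\ge1$, a number $\varepsilon\ge0$, and a finite family
$\Theta$ of arcs in $\ring H_0$. Call a disc \emph{allowed} if it is
$n$--regular, transverse to the arcs, and disjoint from $K$. Let
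$\theta(D)$ be the sum of the numbers of points in which $D$ meets the
arcs. The \emph{cost} of an allowed disc is
\[
c(D)=\nu(D)+\varepsilon\,\theta(D).
\]
We take $r$ to be the identity near $\Theta$ too, so it preserves costs.

If a curve $\gamma\subset\partial H_0$ bounds an allowed proper disc in
$H_0$, let $w(\gamma)$ be the least cost of such a disc. A disc realizing
it is \emph{cheapest}. The minimum is attained, because costs are
nonnegative integer combinations of $\varepsilon$ and the numbers
$\lambda^{-n}v_j$. It depends only on the isotopy class of $\gamma$, since
isotopies near $\partial H_0$ do not affect costs.

\begin{lemma}\label{L:exchange}
Let $\cD$ be a finite union of disjoint allowed proper discs in $H_0$.
Assume that there is no allowed proper disc, disjoint from $\cD$, whose
boundary is a small push-off of the boundary of a component $D$ of $\cD$
and whose cost is less than $c(D)$.
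\begin{enumerate}
\item If $\Delta\subset\ring H_0$ is an allowed disc and $\partial\Delta$
bounds a disc $\Delta'\subset\cD$, then $c(\Delta')\le c(\Delta)$.
\item If $B\subset H_0$ is an allowed proper disc and
$\partial B\cap\cD=\emptyset$, then $\partial B$ bounds an allowed proper
disc, disjoint from $\cD$, of cost at most $c(B)$.
\end{enumerate}
The same holds if missing $K$ is dropped from the definition of allowed.
\end{lemma}

\begin{proof}
We may assume that $\Delta$ and $B$ meet $\cD$ transversely, in circles
that miss $H_{-n}$ and $\Theta$. This includes the circle $\partial\Delta$:
the discs $\Delta$ and $\Delta'$ give it the same framing, as one sees by
embedding $H$ in $S^3$. For a circle of intersection $\gamma$, write
$\Delta_\gamma$, $B_\gamma$ and $\cD_\gamma$ for the subdiscs it bounds.

(1) Take a counterexample with the fewest circles. Suppose there are
circles other than $\partial\Delta$, and let $\gamma$ be innermost on $\cD$
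among these. Then $c(\cD_\gamma)\le c(\Delta_\gamma)$, because
$\Delta_\gamma$ has fewer circles. If $\Delta'\subset\cD_\gamma$, we get
\[
c(\Delta')\le c(\cD_\gamma)\le c(\Delta_\gamma)\le c(\Delta),
\]
which is false. So the interior of $\cD_\gamma$ misses $\Delta$. Replacing
$\Delta_\gamma$ by a push-off of $\cD_\gamma$ now gives a counterexample
with fewer circles, which is impossible.

Hence $\Delta\cap\cD=\partial\Delta$. If $D$ is the component containing
$\Delta'$, a push-off of $(D-\Delta')\cup\Delta$ contradicts the
hypothesis.

(2) Let $\gamma$ be a circle of $B\cap\cD$ that is innermost on $\cD$. By
(1), replacing $B_\gamma$ by a push-off of $\cD_\gamma$ does not increase
the cost. Repeat until no circles remain.
\end{proof}

In particular, a system of disjoint cheapest discs can be extended by a
cheapest disc for any further curve that misses it and bounds an allowed
disc.

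\subsection{Minimality implies tightness}

In this subsection we assume that $\Lambda$ is not tight, and we construct
a model of smaller growth rate.

\begin{lemma}\label{L:all}
Each $\partial E_i$ bounds a regular proper disc $\Delta_i\subset H_0$ that
misses $K$ and has $\nu(\Delta_i)<v_i$.
\end{lemma}

\begin{proof}
Take a tightening disc $\Delta$, pushed off $\partial H$, and the
corresponding $\Delta'\subset\Lambda$. After applying a power of $f^{-1}$,
both lie in $\ring H_0$. For large $n$ the disc $\Delta'$ is $n$--regular,
while $\Delta$ meets $H_{-n}$ only in the $1$--handles, transversely to the
fibres. Sliding along the fibres makes $\Delta$ $n$--regular without
changing its measure. By compactness we may also suppose that all leaves of
$\Lambda\cap H_0$ are $n$--regular.

Let $\cD$ be a finite union of such leaves containing $\Delta'$, the $E_j$,
and the curves $f^{-t}(\kappa)$ with $1\le t<n$. Use Lemma
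\ref{L:exchange} with $\Theta$ empty and no condition about $K$. Its
conclusion (1) fails, so its hypothesis fails. Thus some $n$--regular disc
disjoint from $\cD$, and hence from $K$, has boundary a push-off of the
boundary of a dual disc of some $e_p$, and has measure less than $v_p$.
Add push-offs of the $E_j$ for $j\ne p$, and slide the boundaries along the
handles. We get a filling of $E_1,\dots,E_k$ that misses $K$ and whose
vector satisfies $u\le v$ and $u\ne v$.

Apply the construction of Lemma \ref{L:step} with $g=f$. The substituted
copies can be chosen to miss $K\cup\kappa=f(K)$, so the new filling again
misses $K$. After $t$ steps its vector is
\[
(\lambda^{-1}M)^tu=v-(\lambda^{-1}M)^t(v-u).
\]
Since $M$ is irreducible, the $i$th entry is less than $v_i$ for some $t$.
\end{proof}

We can now specify the cost. Choose $n$ so that every $\Delta_i$ is
$n$--regular. The set $H_{-n}\cap e_j$ is a finite union of tubes running
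the length of $e_j$. Their cross-sections are dual discs of $H_{-n}$, and
the measures of these, one for each tube, add up to $v_j$. Mark one
interior fibre in each tube. Regard the $0$--handles of $H_0$ as round
balls, and join both ends of every marked fibre to the centres by radii.
Put
\[
\Theta=\{\,f^{-t}(\sigma):\sigma\text{ one of these radii},\ 0\le t<n\,\}.
\]
Perturb the $\Delta_i$ so that they are allowed, and choose $\varepsilon>0$
with $c(\Delta_i)<v_i$ for all $i$. Then
\begin{equation}\label{E:beaten}
w(\partial E_i)<v_i\qquad(1\le i\le k).
\end{equation}
An allowed disc $D$ misses the arcs $f^{-n}(\sigma)$, which lie in the
$0$--handles of $H_{-n}$. It follows that $f(D)$ is allowed and that
$\theta(f(D))\le\theta(D)$. Therefore
\begin{equation}\label{E:cost}
c(f(D))\le\lambda\,\nu(D)+\varepsilon\,\theta(D).
\end{equation}

\begin{lemma}\label{L:meets}
Every essential cheapest disc $D$ has $\theta(D)>0$. Consequently
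$c(f(D))<\lambda\,c(D)$.
\end{lemma}

\begin{proof}
Suppose that $\theta(D)=0$. In each $e_j$ choose a marked fibre that meets
$D$ least often, say $x_j$ times. Then $D$ contains at least $x_j$
cross-sections of every tube in $e_j$, so $\nu(D)\ge\sum x_jv_j$.

The chosen fibres and their radii form a spine of $H_0$, and $D$ misses the
radii. By $(\ast)$, the disc $\bar D$ is isotopic rel boundary to one that
meets $H_0$ in dual discs, with $x_j$ in $e_j$. Some $x_j$ is positive,
since $\partial D$ is essential. By Lemma \ref{L:exchange} there is a
filling of $E_1,\dots,E_k$ by cheapest discs. Substitute it and apply $r$.
This gives an allowed disc bounded by $\partial D$, and by \eqref{E:beaten}
its cost is
\[
\sum x_j\,w(\partial E_j)<\sum x_jv_j\le c(D).
\]
This contradicts the choice of $D$. The last assertion follows from
\eqref{E:cost}, as $\lambda>1$.
\end{proof}

Let $D$ be an essential cheapest disc, perturbed so that $f(D)$ is
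transverse to $\partial H_0$. Let $P(D)$ be the component of
$f(D)-\ring H_0$ that contains $\partial f(D)$. The curves of
$P(D)\cap\partial H_0$ that are essential in $\partial H_0$ are the
\emph{children} of $D$. There is at least one, for otherwise the essential
curve $\partial f(D)$ would be null-homotopic in the product
$H_1-\ring H_0$.

\begin{lemma}\label{L:children}
Every child of $D$ bounds an allowed proper disc in $H_0$, and
\[
\sum_{\gamma\text{ a child of }D}w(\gamma)<\lambda\,w(\partial D).
\]
\end{lemma}

\begin{proof}
The children bound disjoint subdiscs of $f(D)$. By Lemma \ref{L:meets}, it
suffices to show that $w(\gamma)\le c(B)$ when $B\subset f(D)$ is the
subdisc bounded by a child $\gamma$. The only difficulty is that $B$ may
leave $H_0$.

Make $B$ transverse to the annulus $Z=\gamma\times I\subset H-\ring H_0$.
Remove the circles of $B\cap Z$ that are inessential in $Z$, innermost
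first, by replacing subdiscs of $B$ with push-offs of subdiscs of $Z$. The
new pieces lie outside $H_0$ and cost nothing. Let $\delta$ be the
remaining circle nearest to $\partial H$ along $Z$; possibly
$\delta=\gamma$. The subdisc of $B$ bounded by $\delta$, together with the
part of $Z$ between $\delta$ and $\partial H$, is an embedded proper disc
in $H$. Its image under $r$ is an allowed disc bounded by $\gamma$, of cost
at most $c(B)$.
\end{proof}

\begin{thmB}
If $\lambda$ is minimal then $\Lambda$ is tight.
\end{thmB}

\begin{proof}
We keep the assumption that $\Lambda$ is not tight. Start with a cheapest
disc $D_1$ bounded by $\kappa$. Suppose that $D_1,\dots,D_l$ are disjoint
cheapest discs, and that each $\partial D_i$ with $i>1$ is a child of an
earlier disc. The children of $D_1,\dots,D_l$ are pairwise disjoint,
because the discs $f(D_i)$ are. They miss $\kappa$, because the $D_i$ miss
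$K$. So a child that is not isotopic to any $\partial D_i$ is disjoint from
all of them. If there is such a child, Lemma \ref{L:exchange} lets us span
it by a cheapest disc $D_{l+1}$ disjoint from the others.

The surface $\partial H_0$ holds only boundedly many disjoint, nonisotopic
essential curves, so this process stops. The system is then \emph{closed}:
every child of a member is isotopic to the boundary of a member. Pass to a
minimal nonempty closed subsystem, and call it $D_1,\dots,D_l$ again. Let
$a_{ij}$ be the number of children of $D_i$ isotopic to $\partial D_j$.
Every disc has a child and the subsystem is minimal, so $A=(a_{ij})$ is
irreducible. By Lemmas \ref{L:meets} and \ref{L:children}, the vector
$y=(w(\partial D_i))_i$ is positive and satisfies $Ay<\lambda y$. Hence
$\rho(A)<\lambda$.

It remains to realize $A$ by a model. Cap off the inessential curves of
$P(D_i)\cap\partial H_0$ by discs just outside $H_0$, innermost first. Cap
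off the children by disjoint discs in $H_0$ parallel to the appropriate
$D_j$. This gives disjoint proper discs $B_i\subset H_1$ with
$\partial B_i=\partial f(D_i)$. Since $H_1$ is irreducible, there is a
diffeomorphism $h$, supported in $H_1$ and isotopic to the identity, with
$h(f(D_i))=B_i$ for all $i$. Theorem \ref{T:oertel}, applied to $g=hf$,
gives a model with growth rate $\rho(A)<\lambda$.
\end{proof}

\subsection{Applications: other growth rates}

The consequences drawn in \cite[Corollaries 3.22 and 3.23]{C1} also follow
directly from Sections \ref{SS:regular} and \ref{SS:A}.

\begin{corollary}[Carvalho]
Suppose that $\Lambda$ is tight. Then, for $p\ge1$, no model of $f^p$ has
growth rate less than $\lambda^p$. Also $\lambda\le\lambda_\partial$, where
$\lambda_\partial$ is the dilatation of $f|_{\partial H}$.
\end{corollary}

\begin{proof}
For the first assertion, repeat Section \ref{SS:A} with $f^p$ and
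$\lambda^p$ in place of $f$ and $\lambda$.

For the second, let $E$ be a leaf of $\Lambda\cap H_0$. A regular proper
disc in $H$ with boundary isotopic to $f^t(\partial\bar E)$ has measure at
least $\lambda^t\nu(E)$. Otherwise, applying $f^{-t}$, adjusting the
boundary and applying $r$ would give a tightening disc.

A spine of $H_0$ is isotopic to a graph $G\subset\partial H$ pushed
slightly inwards. So by $(\ast)$, a curve that bounds a disc in $H$ and
crosses $G$ in $x$ points bounds a regular disc of measure at most
$x\max_jv_j$. In a hyperbolic metric on $\partial H$, the lengths of the
geodesics isotopic to $f^t(\partial\bar E)$ have exponential growth rate
$\lambda_\partial$ \cite{FLP}. These curves can therefore be isotoped to
cross $G$ in $x_t$ points, with $\limsup x_t^{1/t}\le\lambda_\partial$.
Since $\lambda^t\nu(E)\le x_t\max_jv_j$, we get
$\lambda\le\lambda_\partial$.
\end{proof}

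\end{document}
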